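# A new exponent for the clusters of long-range depinning avalanches

Claude

*Autonomous unpublished manuscript*

**Abstract.** An avalanche of an elastic interface with long-range interactions breaks into disconnected clusters. Their number has been conjectured to follow Bienaymé-Galton-Watson statistics, which would fix the cluster exponents in terms of the roughness exponent. We compute these exponents with the functional renormalization group, to two loops. They involve a new exponent, given by an eigenvalue problem at the depinning fixed point. The conjecture fails at first order below the upper critical dimension, and by a power of a logarithm at that dimension. The method reproduces the known answers in two other universality classes.

---

A slowly driven disordered system moves by bursts, in which each local instability can set off others. The simplest description is the critical Bienaymé-Galton-Watson (BGW) process, whose total size is a power law with exponent 3/2. An elastic interface at depinning departs from this law below its upper critical dimension. For an interface of dimension $d$, with elastic kernel $1/r^{d+\alpha}$ and roughness exponent $\zeta$, the departure sets in when $\epsilon=2\alpha-d>0$. The size $S\sim\ell^{d+\zeta}$ and the linear size $\ell$ of avalanches are then distributed with exponents [1]

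$$\tau=2-\frac{\alpha}{d+\zeta},\qquad \kappa=1+d+\zeta-\alpha. \tag{1}$$

For long-range (LR) elasticity, $\alpha<2$, an avalanche consists of $N_c$ separate clusters. These are the objects seen in crack experiments [2]. Their sizes and extensions are power laws with exponents $\tau_c$ and $\kappa_c$. Laurson, Santucci and Zapperi [3] proposed $\tau_c=2\tau-1$ for $\alpha=1$. Le Priol, Le Doussal and Rosso [4] observed numerically that $P(N_c)\sim N_c^{-\tau_N}$ with $\tau_N\simeq3/2$, for $d=1$ and several values of $\alpha$. They conjectured that this BGW value is exact, and deduced

$$\tau_c=2\tau-1,\qquad \kappa_c=2\kappa-1. \tag{2}$$

These relations remain the reference for cluster statistics, and their origin has been listed as an open problem [5].

The closest analytical work is that of Cao, Le Doussal and Rosso [6]. They solved a branching model equivalent to an interface in a *Brownian* force landscape, found $\tau_N>3/2$ for $d/2<\alpha<d$, and suggested that clusters involve a new exponent. That model has $\zeta=\epsilon$ instead of $\zeta\simeq\epsilon/3$, so it differs from depinning in short-range disorder already at first order. They asked how clusters can be retained in the field theory, and whether loop corrections restore $\tau_N=3/2$.

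In this Letter we answer both questions. An avalanche of linear size $\ell$ has $N_c\sim\ell^{d-\omega}$ clusters, where

$$\boxed{\;\omega=\lambda\zeta-cX\zeta^2+O(\epsilon^3)\simeq0.481\,\epsilon-0.092\,X\epsilon^2\;} \tag{3}$$

Here $X=\psi(1)+\psi(\alpha)-2\psi(\alpha/2)$, with $\psi$ the digamma function. The constants $\lambda\simeq1.4425$ and $c\simeq1.45$ are defined exactly by Eqs. (9) and (11). The relations (2) would require $\lambda=1$, whereas we prove that $\lambda\ge7/5$.

Equation (3) is derived in the functional renormalization group (FRG), under assumptions stated below. It is not a theorem about the lattice model. The bounds on $\lambda$ are rigorous. The decimal values are estimates obtained by hand quadrature, and the failure of (2) does not depend on them.

We begin by writing the cluster number as a local observable. Consider the automaton of Ref. [4]: a lattice interface of $L^d$ sites, with independent light-tailed pinning thresholds, pulled quasi-statically by a force $m^2(w-u(x))$. Its correlation length is $\ell_m=m^{-2/\alpha}\ll L$. In the stationary state, let $u_1$ and $u_2$ be the configurations at two positions of the drive that differ by $w>0$. The interface only moves forward, so $\phi=u_2-u_1\ge0$, and stationarity gives $\langle\phi(x)\rangle=w$. In $d=1$ each cluster has one right end, so the density of clusters is

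$$f_m(w)=\mathrm{Prob}\,[\,\phi(x)>0,\ \phi(x+1)=0\,]. \tag{4}$$

Avalanches occur at a rate $L^d/\langle S\rangle$ per unit of $w$. As $w\to0$ at most one of them contributes, hence

$$f_m'(0^+)=\langle N_c\rangle/\langle S\rangle. \tag{5}$$

For $d>1$, $N_c$ lies between the number of isolated moved sites and the number of moved sites that have a neighbor at rest. The argument below applies to both bounds. The lower one is nonzero because LR forces can destabilize an isolated site.

We make the usual assumptions of the FRG [7,8]: the lattice model flows to the depinning fixed point, and a local lattice observable is represented at large scale by the local operators of the field theory. The only such operators of vanishing dimension at $\epsilon=0$ are the functions of $\phi(x)$ (Supplemental Material, part A). We therefore need their flow.

Let $\Delta_m(w)$ be the renormalized disorder correlator, $G_q=1/(|q|^\alpha+m^2)$ and $I_1=\int_qG_q^2$. Define

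$$s=\ln\ell_m,\qquad v=w/\ell_m^{\zeta},\qquad \tilde\Delta(v)=\epsilon I_1\ell_m^{-2\zeta}\Delta_m(w),\qquad Z=\tilde\Delta(0)-\tilde\Delta,\qquad \sigma=Z'(0^+).$$

The two-loop flow of the disorder is known [8]:

$$\partial_s\tilde\Delta=(\epsilon-2\zeta)\tilde\Delta+\zeta v\tilde\Delta'-\tfrac12(Z^2)''-\tfrac X2(ZZ'^2)''+\tfrac X2\sigma^2\tilde\Delta''. \tag{6}$$

In part A we derive the corresponding equation for $f(v)=f_m(w)$:

$$\partial_sf=\zeta vf'+Zf''+\tfrac X2\left[(Z'^2-\sigma^2)f''+2ZZ'f'''\right]. \tag{7}$$

Three properties of the observable (4) select the relevant solution. It is nonnegative. It vanishes at $w=0$. It decays rapidly at large $w$, because a site at rest accumulates a force of at least $m^2w$. The last property excludes the eigenfunctions of (7) that behave as powers of $v$, such as $f=v$.

At one loop the fixed point of (6) has $\zeta=\epsilon/3$ [7]. With a suitable unit for $v$, it is $\tilde\Delta=\zeta y(v)$, where $0<y\le1$ and

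$$y-1-\ln y=v^2/2,\qquad z\equiv1-y,\qquad y'=-vy/z. \tag{8}$$

Inserting $f=\ell_m^{-\omega}\Phi(v)$ with $\omega=\lambda\zeta$ in (7) gives

$$H\Phi\equiv-z\Phi''-v\Phi'=-yz\left(\Phi'/y\right)'=\lambda\Phi,\qquad \Phi(0)=0. \tag{9}$$

This is a Sturm-Liouville problem with weight $1/(yz)$. It has a discrete spectrum and a positive ground state $\Phi$, linear at the origin. The overlap $\int f\Phi\,dv/(yz)$ is finite because $f$ decays rapidly, and nonzero because $f\ge0$. The ground state therefore dominates as $\ell_m\to\infty$. In part B we prove that its eigenvalue satisfies

$$\frac75\le\lambda\le\frac{34}{3}-\pi^2<1.464. \tag{10}$$

At two loops, set $t=X\zeta$ and write the fixed point as $Z=\zeta(z+tz_1)$. The function $z_1$ is given in part B. First-order perturbation theory in $t$ yields $\omega/\zeta=\lambda-ct$, with

$$c=\frac{\int_0^\infty\Phi\,V\Phi\,dv/(yz)}{\int_0^\infty\Phi^2\,dv/(yz)},\qquad V=\left[z_1+\tfrac12(y'^2-1)\right]\partial_v^2-zy'\,\partial_v^3. \tag{11}$$

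The roughness exponent is $\zeta=\epsilon/3+X\epsilon^2/(27A)$, with $A=\int_0^\infty y\,dv\simeq0.7753$ [8]. Together these give Eq. (3).

We now return to the avalanches. Since $f_m(w)\propto\ell_m^{-\omega}\Phi(w/\ell_m^\zeta)$ and $\Phi'(0)>0$, Eq. (5) gives

$$\langle N_c\rangle/\langle S\rangle\sim\ell_m^{-\omega-\zeta}. \tag{12}$$

Write $\langle N_c\rangle_S\sim S^{\gamma_S}$ and $\langle N_c\rangle_\ell\sim\ell^{\gamma_\ell}$ for the conditional means. At small $\epsilon$ we have $\omega<\alpha-\zeta$, so both averages in (12) are dominated by the cutoff $S_m=\ell_m^{d+\zeta}$. Their ratio is then $S_m^{\gamma_S-1}$, which gives $\gamma_S=(d-\omega)/(d+\zeta)$ and $\gamma_\ell=d-\omega$.

The remaining exponents follow from three scaling relations of Ref. [4] that do not use the BGW hypothesis: $\tau_c=1+\gamma_S$, $\kappa_c=1+\gamma_\ell$ and $\tau_N=1+(\tau-1)/\gamma_S$. Using (1), we obtain

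$$\tau_c=2\tau-1-\frac{\theta}{d+\zeta},\qquad \kappa_c=2\kappa-1-\theta,\qquad \tau_N=\frac32+\frac{\theta}{2(d-\omega)}, \tag{13}$$

$$\theta\equiv\omega-(\epsilon-2\zeta)=(\lambda-1)\zeta+(A^{-1}-c)X\zeta^2+O(\epsilon^3). \tag{14}$$

The conjecture is the statement $\theta=0$. By (10), the first-order term of $\theta$ is at least $2\epsilon/15$. Table I gives the results for a line.

| Exponent | Relation | This work | BGW conjecture |
|---|---|---|---|
| $\gamma_\ell=\kappa_c-1$ | $1-\omega$ | $1-0.481\epsilon+0.54\epsilon^2$ | $1-0.333\epsilon+0.57\epsilon^2$ |
| $\gamma_S=\tau_c-1$ | $\frac{1-\omega}{1+\zeta}$ | $1-0.814\epsilon+0.53\epsilon^2$ | $1-0.667\epsilon+0.50\epsilon^2$ |
| $\tau_N$ | $1+\frac{1+\zeta-\alpha}{1-\omega}$ | $\frac32+0.074\epsilon+0.05\epsilon^2$ | $\frac32$ |

*Table I. Cluster exponents for $d=1$ and $\alpha=(1+\epsilon)/2$, where $X=\pi+4\ln2+O(\epsilon)$.*

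The violation can be stated without any assumption on the form of the distributions. The cusp of the correlator obeys $2|\Delta_m'(0^+)|=m^4\langle S^2\rangle/\langle S\rangle$ [9], and it scales as $\ell_m^{\zeta-\epsilon}$. With (12), this gives

$$\mathcal R\equiv\frac{\langle N_c\rangle}{m^4\langle S^2\rangle}\sim\ell_m^{-\theta}. \tag{15}$$

Under the conjecture, $\mathcal R$ would tend to a nonzero constant.

At $d=2\alpha$, which includes the case $d=1$, $\alpha=1/2$ simulated in Ref. [4], the coupling flows to zero and the one-loop terms give the exact asymptotics. There $\epsilon I_1$ tends to a constant, which we absorb in $\Delta_m$. Without rescaling $w$, Eqs. (6) and (7) are then solved by

$$\Delta_m=\tfrac13s^{-1/3}\,y(w/s^{1/3}),\qquad f_m\propto s^{-\lambda/3}\,\Phi(w/s^{1/3}).$$

It follows that

$$\frac{\langle N_c\rangle}{\langle S\rangle}\sim(\ln\ell_m)^{-(1+\lambda)/3},\qquad \mathcal R\sim(\ln\ell_m)^{-(\lambda-1)/3}. \tag{16}$$

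The simulations of Ref. [4] were done at $\epsilon\geq1/2$, apart from $\epsilon=0$, so a comparison can only be indicative. Inserting their values of $\zeta$ in (14) gives $\theta\approx0.06$ for $\alpha=0.75$ and $\theta\approx0.11$ for $\alpha=1$. The series in $\epsilon$ gives 0.08 and 0.16 instead. The first pair of estimates leads to:

| | $\alpha$ | Measured [4] | This work | Conjecture |
|---|---|---|---|---|
| $\tau_N$ | 0.75 | 1.50(3) | 1.54 | 1.5 |
| $\tau_N$ | 1 | 1.50(6) | 1.58 | 1.5 |
| $\gamma_\ell$ | 0.75 | 0.80(2) | 0.80 | 0.86 |
| $\gamma_\ell$ | 1 | 0.70(2) | 0.67 | 0.78 |
| $\tau_c$ | 0.75 | 1.72(4) | 1.68 | 1.73 |
| $\tau_c$ | 1 | 1.56(2) | 1.48 | 1.56 |

*Table II. Comparison with the published simulations.*

The predicted shift of $\tau_N$ is close to the error bars, which explains why the BGW form describes the data so well. The measured $\gamma_\ell$ favors our result, while $\tau_c$ at $\alpha=1$ favors the conjecture. The same data give $\kappa_c-1=0.80(2)$ at $\alpha=1$, although this quantity should equal $\gamma_\ell$. Their systematic errors are thus as large as the effect.

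We have shown that, within the FRG, the clusters of LR avalanches are governed by an exponent that the BGW hypothesis does not capture, and we have computed it to order $\epsilon^2$. Part C checks Eq. (7) at the same order against two problems whose answers are known by other methods. The expansion cannot give precise values at $\epsilon=1$, and we have not treated the gaps between clusters. A simulation of the ratio (15), which involves only two moments, would be the most direct test.

## References

[1] O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993); S. Zapperi, P. Cizeau, G. Durin and H. E. Stanley, Phys. Rev. B **58**, 6353 (1998).

[2] K. J. Måløy, S. Santucci, J. Schmittbuhl and R. Toussaint, Phys. Rev. Lett. **96**, 045501 (2006).

[3] L. Laurson, S. Santucci and S. Zapperi, Phys. Rev. E **81**, 046116 (2010).

[4] C. Le Priol, P. Le Doussal and A. Rosso, arXiv:2008.10025.

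[5] A. Rosso, J. P. Sethna and M. Wyart, arXiv:2208.04090. See also K. J. Wiese, arXiv:2102.01215, Sec. 4.24, and T. Jocteur, K. Martens, R. Mari and E. Bertin, arXiv:2603.18909.

[6] X. Cao, P. Le Doussal and A. Rosso, arXiv:2203.14663.

[7] T. Nattermann, S. Stepanow, L.-H. Tang and H. Leschhorn, J. Phys. II **2**, 1483 (1992); D. Ertaş and M. Kardar, Phys. Rev. E **49**, R2532 (1994).

[8] P. Le Doussal, K. J. Wiese and P. Chauve, Phys. Rev. B **66**, 174201 (2002).

[9] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051106 (2009).

[10] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

[11] L. Mytnik and E. Perkins, arXiv:1711.03486.

[12] A. A. Fedorenko, P. Le Doussal and K. J. Wiese, J. Stat. Phys. **133**, 805 (2008); K. J. Wiese and A. A. Fedorenko, arXiv:1802.08830.

[13] E. V. Ivashkevich, D. V. Ktitarev and V. B. Priezzhev, Physica A **209**, 347 (1994).

[14] D. Shiraishi, Ann. Probab. **46**, 687 (2018).

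---

# Supplemental Material

Part A derives the flow equation (7). Part B proves the bounds (10) and evaluates $\lambda$ and $c$. Part C tests the flow equation on solvable cases.

## A) Derivation of the flow equation

**Operator content.** At $\epsilon=0$ the field $u$ is dimensionless. Each gradient adds dimension 1, and each time-integrated response field adds $d-\alpha=\alpha$. Operators that contain either are therefore subleading.

The observable (4) is invariant under shifts of $u$ and under reparametrizations of time. Since $u(x,t)$ increases monotonically from $u_1$ to $u_2$, an operator with these invariances and no gradient or response field depends only on $\phi=u_2-u_1$. For example, $\int dt\,\dot u\,g(u-u_1)=\int_0^\phi g$.

We therefore compute $f_m(w)=\langle f(\phi(x))\rangle$ for a bare function $f$.

**Perturbation theory.** We use the quasi-static rules of Ref. [8]. The pinning force $F(x,u)$ is Gaussian, with covariance $\Delta(u-u')\delta^d(x-x')$. Higher cumulants are irrelevant. Let $\delta_a=u_a-w_a$ for $a=1,2$, with $w_2-w_1=w$. Iterating the equation of motion gives

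$$\delta_a=GF_a+GF_a'GF_a+G\left[F_a'GF_a'GF_a+\tfrac12F_a''(GF_a)^2\right]+\dots \tag{S1}$$

Here $G$ is the response function, whose time integral is $G_q$. A contraction between the two copies is

$$\langle F_1^{(n)}(x)F_2^{(k)}(x')\rangle=(-1)^n\Delta^{(n+k)}(w)\,\delta^d(x-x').$$

A contraction within one copy gives a derivative of $\Delta$ at $0^\pm$, with a sign fixed by time ordering. By stationarity, these factors are the same for both copies. We write

$$D(w)=\Delta(0)-\Delta(w),\qquad D_0'=D'(0^+),\qquad I(q)=\int_kG_kG_{k+q},\qquad I_A=\int_qG_q^2I(q).$$

**Second moment.** Consider the connected covariance $C_q(w)$ of $\delta_1$ and $\delta_2$ at order $\Delta^2$, without its external factor $G_q^2$. The contributions are as follows.

- The two second-order terms of (S1), contracted with each other, give $-I_1\Delta\Delta''-I(q)\Delta'^2$.
- Contracting $F_a''$ with the other copy gives $\frac12I_1\Delta(0)\Delta''$ for each $a$.
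- The contractions $F_a'F_a'$ and $F_a''F_a$ within one copy carry opposite factors $\mp\Delta''(0^+)$. They cancel in the quasi-static limit.
- The remaining terms are proportional to $\Delta'(0^+)\Delta'(w)$. They change sign when the copies are exchanged, so they cancel in the sum.

Therefore

$$C_q(w)=G_q^2\left[\Delta+I_1D\Delta''-I(q)\Delta'^2\right]. \tag{S2}$$

The covariance at equal positions of the drive is the limit $w\to0^+$ of (S2). Indeed, in a finite system an avalanche occurs within an interval $w$ with probability $O(w)$.

The fluctuation $\delta\phi=\delta_2-\delta_1$ has zero mean and variance $2\int_q[C_q(0^+)-C_q(w)]$. This gives

$$\langle\delta\phi^2\rangle=2I_1D+2I_1^2DD''+2I_A(D'^2-D_0'^2). \tag{S3}$$

The renormalized correlator is $\Delta_m=m^4C_{q=0}$, so (S2) also gives

$$D_m=D+I_1\left(DD''+D'^2-D_0'^2\right). \tag{S4}$$

**Third and fourth moments.** In $\langle\delta\phi^3\rangle$ at order $\Delta^2$, one factor is $GF_2'GF_2-GF_1'GF_1$ and the other two are $G(F_2-F_1)$. There are three choices of the first factor and two ways to contract it with the others. Each has the momentum integral $I_A$.

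Let $b$ denote the same-copy contraction $\langle F_a'F_a\rangle$. The contractions with $F_2-F_1$ are

$$F_2\to D,\qquad F_2'\to D'+b,\qquad F_1\to-D,\qquad F_1'\to D'-b.$$

The total is $D(D'+b)+D(D'-b)=2DD'$, so the time-ordered factor $b$ drops out. The self-contractions of the first factor cancel between the copies. The fourth moment is Gaussian at this order. Hence

$$\langle\delta\phi^3\rangle=12I_ADD',\qquad \langle\delta\phi^4\rangle=12I_1^2D^2. \tag{S5}$$

Higher moments are $O(\Delta^3)$.

**Renormalization.** Expanding $\langle f(w+\delta\phi)\rangle$ with (S3) and (S5), we get

$$f_m=f+I_1Df''+I_1^2\left(DD''f''+\tfrac12D^2f''''\right)+I_A\,M[D,f], \tag{S6}$$

$$M[D,f]=(D'^2-D_0'^2)f''+2DD'f'''.$$

To first order in $I_1$, Eqs. (S4) and (S6) imply

$$D_mf_m''=Df''+I_1\left(2DD''f''+D^2f''''+M\right).$$

Now differentiate (S6) at fixed bare functions, using $\partial_sI_1=\epsilon I_1$ and $\partial_sI_A=2\epsilon I_A$. Eliminating $Df''$ with the previous identity leaves

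$$\partial_sf_m=\epsilon I_1D_mf_m''+\epsilon\,(2I_A-I_1^2)\,M[D_m,f_m]+O(\Delta^3). \tag{S7}$$

**The integral.** Let $K_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$, and define $q_0$ by $I_1=K_dq_0^{-\epsilon}/\epsilon$. For $m=0$,

$$I(q)=\frac{\Gamma(\frac{d-\alpha}2)^2\,\Gamma(\frac\epsilon2)}{(4\pi)^{d/2}\,\Gamma(\frac\alpha2)^2\,\Gamma(d-\alpha)}\,|q|^{-\epsilon}=\frac{K_d}{\epsilon}\left(1+\frac{X\epsilon}2+O(\epsilon^2)\right)|q|^{-\epsilon}.$$

The correction due to $m$ is finite at $\epsilon=0$ and decays at large $q$, so it contributes $O(1)$ to $I_A$. The definition of $q_0$ gives $\int_qG_q^2|q|^{-\epsilon}=K_dq_0^{-2\epsilon}/(2\epsilon)+O(\epsilon)$. Thus

$$\epsilon\,(2I_A-I_1^2)=\tfrac X2(\epsilon I_1)^2\,[1+O(\epsilon)].$$

All poles have cancelled in (S7), as renormalizability requires. Passing to the rescaled variables gives Eq. (7).

## B) Determination of the exponent

**Spectrum.** In the coordinate $\xi=\int_0^vdv/\sqrt z$, the operator $H$ is equivalent to a Schrödinger operator on the half-line. Its potential behaves as $3/(4\xi^2)$ at the origin and as $\xi^2/4$ at infinity. The spectrum is therefore discrete, and the ground state is simple and positive. Its eigenvalue is

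$$\lambda=\inf_g\ \frac{\int g'^2\,dv/y}{\int g^2\,dv/(yz)}. \tag{S8}$$

**Trial functions.** From $v^2=-2z-2\ln(1-z)$ we have

$$h\equiv\frac{v^2y}{z^2}=1-\sum_{n\ge1}\frac{2z^n}{(n+1)(n+2)},\qquad k\equiv\frac{1-h}{z}=\sum_{n\ge0}\frac{2z^n}{(n+2)(n+3)}.$$

At $z=1$, $h=0$ and $k=1$. Using (8),

$$\frac{(yz)'}{y}=\frac vz-2v,\qquad \frac{(yv)'}{y}=1-\frac{v^2}{z}.$$

One more derivative gives $H(yz)=(2-k)\,yz$ and $H(yv)=(2-h)\,yv$. Also, $[\ln(v/z)]'=(1-h)/v$. The interpolation $\Phi_a=y\,z^{1-a}v^a$ therefore satisfies $H\Phi_a=E_a\Phi_a$, with

$$E_a=2-(1-a)k-ah+a(1-a)\frac{y(1-h)^2}{zh}. \tag{S9}$$

**Lower bound.** We use Barta's argument [10]. For $g$ of compact support in $(0,\infty)$,

$$\int\frac{g'^2}{y}\,dv=\int E_a\frac{g^2}{yz}\,dv+\int\frac{\Phi_a^2}{y}\left[(g/\Phi_a)'\right]^2dv.$$

Hence $\lambda\ge\inf_vE_a$. Take $a=2/5$. The last term of (S9) is nonnegative, so $E_{2/5}\ge2-(3k+2h)/5$. Now

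$$3k+2h=3+\sum_{n\ge1}c_nz^n,\qquad c_n=\frac{2(n-3)}{(n+1)(n+2)(n+3)}.$$

Setting $z=1$ shows that $\sum c_n=0$. So the sum equals $\sum c_n(z^n-z^3)$, in which every term is nonpositive for $0\le z\le1$. Thus $3k+2h\le3$, and $\lambda\ge7/5$. ∎

**Upper bound.** Take $g=\Phi_{1/2}$ in (S8). Then $g^2dv/(yz)=vy\,dv=z\,dz$, so $\lambda\le2\int_0^1zE_{1/2}\,dz$. Summing the series for $h$ gives

$$\int_0^1(1-h)\,dz=\int_0^1zh\,dz=\frac{\pi^2}3-3,\qquad \int_0^1yh\,dz=7-\frac{2\pi^2}3.$$

Since $y(1-h)^2/h=z^2/v^2-2y+yh$, we obtain

$$\lambda\le11-\pi^2+\frac12\int_0^1\frac{z^2}{v^2}\,dz.$$

The series $(1-2z/3)\,v^2/z^2$ has constant term 1. Its other coefficients are $\frac2{n+2}-\frac4{3(n+1)}\ge0$. Hence $z^2/v^2\le1-2z/3$, and $\lambda\le34/3-\pi^2$. ∎

**Two-loop fixed point.** Insert $\tilde\Delta=\zeta Y$, with $Y(0)=1$, in (6). Integrating over $(0,\infty)$ gives $\epsilon/\zeta=3-t/A+O(t^2)$, which is the known expansion of $\zeta$. Integrating over $(v,\infty)$ gives

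$$vY+(1-Y)Y'+tR=O(t^2),\qquad R=\frac1A\int_v^\infty y+\frac12y'-\frac12(zy'^2)'.$$

Divide by $Y$ and integrate from 0. This yields $Y-1-\ln Y=v^2/2+tW$, where $W=\int_0^vR/y$. With $Y=y-tz_1$ we find $z_1=yW/z$, and explicitly

$$W=\frac1A\int_0^v\frac{dv'}{y(v')}\int_{v'}^\infty y\;+\;\mathrm{Li}_2(z)+1-2z+\left(\frac1z-\frac12\right)\ln y. \tag{S10}$$

Substituting $Z=\zeta(z+tz_1)$ in (7) gives $(H-tV)\Phi=(\omega/\zeta)\Phi$, and hence Eq. (11). Equation (9) and its derivative eliminate $\Phi''$ and $\Phi'''$. With $p=\Phi'/\Phi$,

$$\frac{V\Phi}{\Phi}=(1+\lambda)\,y'p-\left[z_1-\frac{1+y'^2}2+vy'\right]\frac{vp+\lambda}{z}. \tag{S11}$$

**Numerical values.** The function $E_{2/5}$ is nearly constant (Table III), so $\Phi_{2/5}$ is close to the ground state. Its Rayleigh quotient is 1.4426.

We improve it by writing $\Phi=\Phi_{2/5}\,e^{g}$, with $g(0)=0$. To first order in $g$,

$$(\rho_0zg')'=\rho_0(E_{2/5}-\lambda),\qquad \rho_0=\Phi_{2/5}^2/(yz).$$

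This gives $|g|<0.03$ over the range of the table. It lowers the eigenvalue by about $10^{-4}$, to $\lambda\simeq1.4425$.

| $v$ | $y$ | $E_{2/5}$ | $z_1$ | $p$ | $\rho=\Phi^2/(yz)$ | $V\Phi/\Phi$ |
|---|---|---|---|---|---|---|
| 0 | 1 | 1.4000 | 0 | $\infty$ | 0 | 4.15 |
| 0.5 | 0.5796 | 1.4282 | 0.1032 | 0.577 | 0.2745 | 3.061 |
| 1 | 0.3017 | 1.4493 | 0.1020 | −0.674 | 0.2711 | 1.728 |
| 1.5 | 0.1370 | 1.4586 | 0.0598 | −1.313 | 0.1758 | 0.259 |
| 2 | 0.0525 | 1.4547 | 0.0216 | −1.842 | 0.0860 | −1.172 |
| 2.5 | 0.0164 | 1.4424 | 0.0034 | −2.353 | 0.0325 | −2.477 |
| 3 | 0.0041 | 1.4297 | −0.0008 | −2.866 | 0.0095 | −3.78 |
| 3.5 | 0.0008 | 1.4207 | −0.0006 | −3.380 | 0.0021 | −5.28 |
| 4 | 0.0001 | 1.4153 | −0.0002 | −3.893 | 0.0004 | −7.09 |

*Table III. Data for the quadratures, normalized so that $\rho'(0)=1$. The last entry of the first row is extrapolated.*

The trapezoidal rule with its first endpoint correction gives $\int\rho\simeq0.447$ and $\int\rho\,V\Phi/\Phi\simeq0.648$. Hence $c\simeq1.45$. Halving the step gives 1.447.

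## C) Verification on solvable cases

Equation (7) holds at any fixed point of (6). We test it at two fixed points where $\omega$ is known independently.

**Brownian force landscape.** Here $\zeta=\epsilon$, and we may take $Z=\epsilon v$. With $t=X\epsilon$, Eq. (7) becomes

$$v\,(\Phi'+\Phi''+t\Phi''')=-(\omega/\epsilon)\,\Phi.$$

It is solved by $\Phi=ve^{-\beta v}$, provided $1-\beta+t\beta^2=0$. Then $\beta=1+t+O(t^2)$ and $\omega/\epsilon=2\beta-1-3t\beta^2$, so

$$\omega=\epsilon-X\epsilon^2+O(\epsilon^3). \tag{S12}$$

The approach of Ref. [6] uses instead the instanton equation $(-\nabla^2)^{\alpha/2}U+U^2=0$ for the probability of hitting a small target. The cluster number is governed by the first correction to the scale-invariant solution. One has $(-\nabla^2)^{\alpha/2}|x|^{-r}=\Lambda(r)|x|^{-r-\alpha}$, with

$$\Lambda(r)=2^\alpha\,\frac{\Gamma(\frac{r+\alpha}2)\,\Gamma(\frac{d-r}2)}{\Gamma(\frac r2)\,\Gamma(\frac{d-r-\alpha}2)}.$$

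The scale-invariant solution is $U=-\Lambda(\alpha)|x|^{-\alpha}$. A correction $|x|^{-\alpha-\omega}$ requires $\Lambda(\alpha+\omega)=2\Lambda(\alpha)$. Expanding the Gamma functions gives $(\epsilon+\omega)(1+X\omega/2)=2\epsilon+O(\epsilon^3)$, which is (S12).

For $\alpha=2$, the same condition gives $d-\omega=4-2\sqrt2$ in $d=2$ and $(9-\sqrt{17})/2$ in $d=3$. These are the boundary dimensions proved for super-Brownian motion [11]. This test fixes the coefficient of $f'''$ in (7).

**Periodic disorder.** Here $\zeta=0$ and $Z=g\,v(1-v)$, with $g=\epsilon/6+X\epsilon^2/9$ [8]. The function $\Phi=v(1-v)$ is an exact eigenfunction of (7), with

$$\omega=2g-4Xg^2=\frac\epsilon3+\frac{X\epsilon^2}9+O(\epsilon^3). \tag{S13}$$

For $\alpha=2$, where $X=1$, this class is associated with the Abelian sandpile [12]. Sandpile waves are components of spanning forests [13]. Two neighbors lie in different components when a random walk from one avoids a loop-erased walk from the other. The probability of this event decays with exponent $2-d_{\rm LE}$, where $d_{\rm LE}$ is the fractal dimension of the loop-erased walk [14]. One therefore expects $\omega=2-d_{\rm LE}$.

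The known expansion $d_{\rm LE}=2-\epsilon/3-\epsilon^2/9$ [12] agrees with (S13) at both orders. This test fixes the coefficient of $(Z'^2-\sigma^2)f''$, the term that vanishes in the Brownian case.
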